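\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cu{\rho^*}
\def\K{{\cal K}}
\def\R{{\cal R}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\hk{\hat k}

\begin{document}

\title{Density perturbations on all scales in a brane-world universe
with dark radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed system for the scalar perturbations of a
Randall-Sundrum~2 brane with dark radiation in the background. The
system is exact in linear theory: it holds on all scales, at all
energies, for any amount of dark radiation and for any brane matter. It
consists of the matter equations and one bulk wave equation with a
Neumann condition on the moving brane, and it determines the Weyl
anisotropic stress. At low energies, for slowly varying bulk
perturbations, we evaluate this stress with an error bound and find that
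of a fluid with very small viscosity. This fixes the Sachs-Wolfe effect,
and gives the radiation-era density perturbations in closed form inside
and outside the Hubble radius. Their adiabatic part is independent of
the amount of dark radiation.
\end{abstract}

\maketitle

\section{Introduction}

In the Randall-Sundrum~2 scenario~\cite{rs}, matter lives on a brane of
tension $\lambda=6/\kappa^2\ell^2$, where $\kappa^2=8\pi G_N$ and $\ell$
is the curvature radius of the five-dimensional bulk. A spatially flat
Friedmann brane moves in a planar Schwarzschild-AdS$_5$ spacetime, and
expands according to~\cite{bdel}
\be\label{fried}
H^2=\frac{\kappa^2}{3}\rho\Big(1+\frac{\rho}{2\lambda}\Big)+\frac{m}{a^4}\,,
\qquad
\dot H=-\frac{\kappa^2}{2}(\rho+p)\Big(1+\frac{\rho}{\lambda}\Big)
-\frac{2m}{a^4}\,.
\ee
The mass parameter $m\geq0$ of the bulk black hole appears on the brane
as dark radiation, with density $\cu=3m/\kappa^2a^4$. We take $H>0$ and
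$\rho>0$.

Once the brane is perturbed, the dark radiation acquires an anisotropic
stress, which the effective equations on the brane~\cite{sms,m1} leave
free. Langlois, Maartens, Sasaki and Wands~\cite{lmsw} showed that
large-scale curvature perturbations can be found without this stress, but
that the metric potentials and the Sachs-Wolfe effect cannot. Gumjudpai,
Maartens and Gordon~\cite{gmg} studied density perturbations for
$m\neq0$ with all gradient terms dropped. To first order in
$\alpha=\cu/\rho$, they found that the variable
$\Phi=\kappa^2a^2\rho\Delta$ is reduced by a factor $1-\alpha$ late in
the radiation era. They also found that $\Phi\to0$ in a stiff era.

For $m=0$ the full problem has been reduced to a bulk master equation
with a boundary condition~\cite{mu,kis,kod,def}. This system was
integrated numerically by Cardoso, Hiramatsu, Koyama and
Seahra~\cite{chks}, and it underlies recent work on primordial black
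holes~\cite{at}. The stress has also been computed in special models
without background dark radiation~\cite{koy,yk}. For $m>0$, the scalar
master equation of the black hole alone is due to Kodama and
Ishibashi~\cite{ki}, and tensor modes have been solved on a static
brane~\cite{cs}. Dark radiation is interpreted holographically as a
thermal plasma~\cite{gub}. Fichet, Meg\'ias and Quir\'os~\cite{fmq} have
proposed, in a dilatonic model, that the perturbations of such a plasma
be studied by fluid/gravity methods~\cite{bhmr}. To our knowledge the
coupled scalar problem for an expanding brane with $m>0$ has not been
closed.

Here we close it. The main result is Eq.~(\ref{master}) together with
Eqs.~(\ref{bc})--(\ref{mom2}), which we show to be equivalent to the
linearized five-dimensional field equations and junction conditions. We
then solve the large-scale system of~\cite{gmg} for any $\alpha$, energy
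and barotropic equation of state. Finally we evaluate the anisotropic
stress at low energies, Eq.~(\ref{visc}), and use it to follow the
perturbations through Hubble crossing, Eq.~(\ref{all}). This last part
rests on one explicit assumption, Eq.~(\ref{slow}), that the bulk
perturbation varies slowly.

\section{Field equations}

The bulk consists of two copies of the region $r\leq a(t)$ of the metric
\be
ds^2=g_{AB}dy^Ady^B+r^2d\vec x^{\,2},\qquad
g_{AB}dy^Ady^B=-f\,d\tau^2+\frac{dr^2}{f},\qquad
f=\frac{r^2}{\ell^2}-\frac{m}{r^2}\,.
\ee
Let $\nabla_A$ and $\Box$ be the derivative and wave operator of
$g_{AB}$, and let $\partial_*=\nabla^Ar\,\nabla_A$. With $f'=df/dr$, the
background satisfies
\be\label{ids}
(\nabla r)^2=f,\qquad \nabla_A\nabla_Br=\tfrac12f'g_{AB},\qquad
rf'-2f=\frac{4m}{r^2},\qquad \Box\,\partial_*=(\partial_*+f')\Box\,,
\ee
where the last identity acts on scalars.

For a scalar mode $\propto e^{i\vec k\cdot\vec x}$ with $k\neq0$, the
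gauge is fixed completely by keeping only $\delta g_{AB}=h_{AB}$ and
$\delta r=rF$. We define
\be\label{defs}
P_{AB}=r(h_{AB}+4Fg_{AB}),\qquad \phi=2r^2F,\qquad
M=r^2\Big[\frac{r^2}{\ell^2}-(\nabla r)^2\Big],\qquad
\K=k^2+\frac{6m}{r^2}\,,
\ee
so that $M=m$ in the background. The trace-free $ij$, the $Ai$ and the
$AB$ components of the vacuum equations are~\cite{kis,ki}
\begin{align}
h^A{}_A&=-2F\,,\label{e1}\\
\nabla^B(rh_{AB})&=2\nabla_A(rF)\,,\label{e2}\\
\delta\Big[\nabla_A\nabla_Br-\Big(\frac{r}{\ell^2}+\frac{M}{r^3}\Big)
g_{AB}\Big]&=\frac{k^2}{6r^2}P_{AB}\,.\label{e3}
\end{align}
The $ij$ trace follows from these by the Bianchi identity. The first two
equations say that $P\equiv P^A{}_A=6rF$ and $\nabla^BP_{AB}=\nabla_AP$.

We define the master variable $Y$ by
\be\label{Ydef}
\delta M=-\tfrac13k^2(\phi-Y)\,.
\ee
Contracting Eq.~(\ref{e3}) with $\nabla^Br$ gives
$\nabla_A\delta M=-\frac13k^2P_{AB}\nabla^Br$, that is,
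\be\label{grad}
\nabla_A(\phi-Y)=P_{AB}\nabla^Br\,,\qquad\mbox{or}\qquad
\frac1r\,h_{AB}\nabla^Br=j_A\equiv2\nabla_AF-\frac{\nabla_AY}{r^2}\,.
\ee
Varying the definition of $M$, and using Eq.~(\ref{grad}), we get
\be
\delta M=r^2\big[rf'F-2\partial_*(rF)+h^{AB}\nabla_Ar\nabla_Br\big]
=4mF-r\partial_*Y\,.
\ee
By Eq.~(\ref{Ydef}), this is the constraint
\be\label{con}
3r\,\partial_*Y=\K\phi-k^2Y\,.
\ee
The divergence of Eq.~(\ref{grad}) is
\be\label{div}
\Box(\phi-Y)=\partial_*P+\tfrac12f'P
=\frac3r\partial_*\phi+\frac{6m}{r^4}\phi\,.
\ee
Next, Eqs.~(\ref{e1}), (\ref{e2}) and (\ref{grad}) give
$\delta(\Box r)=r\Box F+\partial_*F+2(f'-f/r)F-\partial_*Y/r^2$. The
trace of Eq.~(\ref{e3}) equates this to $rf''F+2\delta M/r^3+k^2F/r$.
Removing $\partial_*Y$ with Eq.~(\ref{con}), we find
\be\label{phieq}
\Box\phi-\frac3r\partial_*\phi=\frac{k^2}{3r^2}(\phi+2Y)\,.
\ee
The difference of Eqs.~(\ref{phieq}) and (\ref{div}) is
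\be\label{Yeq}
\Box Y+\frac{6m}{r^4}\phi=\frac{k^2}{3r^2}(\phi+2Y)\,,
\ee
and eliminating $\phi$ by Eq.~(\ref{con}) leaves
\be\label{master}
\nabla^A\Big(\frac{\nabla_AY}{r\K^2}\Big)
=\frac{k^2(k^2-2m/r^2)}{r^3\K^3}\,Y\,.
\ee
This is the Kodama-Ishibashi equation~\cite{ki}, in the form given by He
et al.~\cite{he}, whose variable is ${\cal Z}=3Y$. We have derived it
because Eqs.~(\ref{Ydef}), (\ref{grad}), (\ref{con}) and (\ref{phieq})
are needed below.

The steps can be reversed. Given a solution of Eq.~(\ref{master}), define
$\phi$ by Eq.~(\ref{con}), so that Eq.~(\ref{Yeq}) holds. Applying $\Box$
to the constraint, and using the last of Eqs.~(\ref{ids}), gives
Eq.~(\ref{phieq}) and hence Eq.~(\ref{div}). Where $f\neq0$, define
$h_{AB}$ by Eqs.~(\ref{e1}) and (\ref{grad}). The curl and divergence of
Eq.~(\ref{grad}) are then the two components of Eq.~(\ref{e2}). The
constraint gives Eq.~(\ref{Ydef}), and so Eq.~(\ref{e3}) holds when
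contracted with $\nabla^Br$. Its trace holds by Eq.~(\ref{phieq}), and
these conditions exhaust its three components. The metric extends through
$f=0$, since the trace-free part of $h_{AB}$ equals that of
$3\nabla_A\nabla_B(rY)/r\K$~\cite{ki}.

\section{Density perturbation equations}

Let $u^A$ be the unit tangent to the brane in the $(\tau,r)$ plane, and
$n^A$ the unit normal pointing out of the bulk. On the brane,
\be\label{nu}
\nabla^Ar=a(\nu n^A-Hu^A)\,,\qquad
\nu=\frac1\ell\Big(1+\frac\rho\lambda\Big),\qquad
\nu^2-H^2=\frac{f}{a^2}\,,
\ee
and the background extrinsic curvature is $K^i{}_j=\nu\delta^i_j$,
$K^t{}_t=\nu+\dot\nu/H$. We displace the brane by $\xi n^A$. The induced
metric is then in longitudinal gauge,
$-(1+2\Psi)dt^2+a^2(1+2\R)d\vec x^{\,2}$, with
\be\label{ind}
\R=F+\nu\xi\,,\qquad
\Psi=-\tfrac12h_{uu}+\Big(\nu+\frac{\dot\nu}{H}\Big)\xi\,.
\ee
The matter is arbitrary. It has perturbations $\delta\rho$ and $\delta p$,
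momentum density $T^t{}_i=\partial_i\delta q$, and anisotropic stress
$(\partial_i\partial_j-\frac13\delta_{ij}\partial^2)\delta\pi$. Its
comoving density perturbation is $\delta\rho_c=\delta\rho-3H\delta q$.
The quantities $\delta\cu$, $\delta q^*$ and $\delta\pi^*$ are defined in
the same way for the dark radiation.

At each $\vec x$ the perturbed brane is a curve in the perturbed
two-geometry. Along this curve we extend $H$ and $\nu$ to the local
quantities $u^A\nabla_A\ln r$ and $n^A\nabla_A\ln r$. Then
$\delta H=\dot\R-H\Psi$, and $M=r^4(\ell^{-2}+H^2-\nu^2)$ identically, so
that
\be\label{dM}
\delta M=4m\R+2a^4(H\delta H-\nu\delta\nu)\,.
\ee
The perturbed extrinsic curvature is
\be
\delta K^i{}_j=\delta\nu\,\delta^i_j-\frac{\partial_i\partial_j\xi}{a^2}\,,
\qquad
K_{ti}=-\partial_i\big(\tfrac12h_{un}+\dot\xi-H\xi\big)\,.
\ee
The junction conditions
$K_{ab}=g_{ab}/\ell+\frac12\kappa^2\ell\,(T_{ab}-\frac13T^c{}_c\,g_{ab})$
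therefore give
\be\label{isr}
\xi=-\tfrac12\kappa^2\ell\,\delta\pi\,,\qquad
\delta\nu+\frac{k^2\xi}{3a^2}=\tfrac16\kappa^2\ell\,\delta\rho\,,\qquad
h_{un}+2(\dot\xi-H\xi)=\kappa^2\ell\,\delta q\,.
\ee

These relations combine with the bulk equations in three steps. First,
the $u$ component of Eq.~(\ref{grad}) is
$\nu h_{un}-Hh_{uu}=2\dot F-\dot Y/a^2$. With Eqs.~(\ref{ind}) and
(\ref{isr}) it becomes
\be\label{mom}
2\delta H=\kappa^2\ell\nu\,\delta q+\dot Y/a^2\,.
\ee
Second, we equate Eqs.~(\ref{Ydef}) and (\ref{dM}), and substitute for
$\delta H$ and $\delta\nu$. The terms in $\xi$ cancel, leaving
\be\label{poi}
2a^2\K\R=\kappa^2\ell\nu a^4\delta\rho_c+k^2Y-3a^2H\dot Y\,.
\ee
Third, the constraint~(\ref{con}) on the brane reads
\be
3a^2(\nu\,\partial_nY-H\dot Y)=2a^2\K(\R-\nu\xi)-k^2Y\,.
\ee
On inserting Eq.~(\ref{poi}), the terms in $Y$ and $\dot Y$ drop out and
a factor $\nu$ can be removed. Thus on the brane
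\begin{align}
\partial_nY&=\tfrac13\kappa^2\ell\,\big(a^2\delta\rho_c+\K\,\delta\pi\big)\,,
\label{bc}\\
2\K\R&=\kappa^2a^2\Big(1+\frac\rho\lambda\Big)\delta\rho_c
+\frac{k^2}{a^2}Y-3H\dot Y\,,\label{poi2}\\
2(\dot\R-H\Psi)&=\kappa^2\Big(1+\frac\rho\lambda\Big)\delta q
+\frac{\dot Y}{a^2}\,.\label{mom2}
\end{align}
{\em Equations~(\ref{master}) and (\ref{bc})--(\ref{mom2}), with the
usual four-dimensional matter equations in the metric $(\R,\Psi)$, form a
closed system for all $k\neq0$, all $m\geq0$ and all $\rho/\lambda$.} The
matter drives $Y$ through the Neumann condition~(\ref{bc}), and $Y$
returns the two metric potentials. For $m=0=\delta\pi$, the substitution
$Y=k^2\Omega/3\ell r$ turns Eqs.~(\ref{master}), (\ref{bc}) and
(\ref{poi2}) into Eqs.~(18), (28) and (30a) of~\cite{chks}, where the
normal has the opposite sign.

No further condition has been left out. To see this, take a solution of
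the closed system, build the bulk metric from $Y$, and place the brane at
$\xi=-\frac12\kappa^2\ell\,\delta\pi$. The junction conditions assign to
this brane a stress tensor with the given $\delta\pi$, which is conserved
by the Codazzi equation. This tensor and the induced metric obey
Eqs.~(\ref{bc})--(\ref{mom2}) with the given $Y$. Hence they have the
given $\delta\rho_c$ and $\R$. Now the conservation laws
\begin{align}
\delta\dot\rho+3H(\delta\rho+\delta p)+3(\rho+p)\dot\R
&=k^2\delta q/a^2\,,\label{en}\\
\delta\dot q+3H\delta q+\delta p+(\rho+p)\Psi
&=2k^2\delta\pi/3a^2\label{eul}
\end{align}
combine with Eqs.~(\ref{fried}) and (\ref{mom2}) into
\be
a^2(\delta\dot\rho_c+3H\delta\rho_c)
=\K\,\delta q-\tfrac32(\rho+p)\dot Y-2Hk^2\delta\pi\,.
\ee
This shows that $\delta q$ also has the given value. The same then
follows for $\Psi$ from Eq.~(\ref{mom2}), and for $\delta p$ from
Eq.~(\ref{eul}). So all the junction conditions hold.

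The dark radiation perturbations are defined by the effective Einstein
equations~\cite{sms,lmsw},
\begin{align}
6H\delta H+2k^2\R/a^2&=\kappa^2(\ell\nu\,\delta\rho+\delta\cu)\,,\qquad
2\delta H=\kappa^2(\ell\nu\,\delta q+\delta q^*)\,,\\
\R+\Psi&=-\kappa^2\Big[\Big(1-\frac{\rho+3p}{2\lambda}\Big)\delta\pi
+\delta\pi^*\Big]\,.
\end{align}
Comparison with Eqs.~(\ref{ind}), (\ref{mom}) and (\ref{poi}), using
$h_{nn}=h_{uu}-2F$, gives
\be\label{weyl}
\kappa^2a^4\delta\cu=k^2Y-12m\R\,,\qquad
\kappa^2a^2\delta q^*=\dot Y\,,\qquad
\kappa^2\delta\pi^*=\tfrac12h_{nn}\,.
\ee
For $m>0$, the first of these says that on the brane $k^2Y/12m$ equals
$\zeta^*=\R+\delta\cu/4\cu$, the curvature perturbation on slices of
uniform dark radiation density~\cite{lmsw}. The master variable is
therefore the extension of $\zeta^*$ into the bulk. Solving the $u$ and
$n$ components of Eq.~(\ref{grad}) for $h_{nn}$, we obtain the stress
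that the brane equations leave undetermined:
\be\label{stress}
2(\nu^2-H^2)\,\kappa^2\delta\pi^*
=\frac1a\,j_A\nabla^Ar+2Hj_u+2H^2F\,.
\ee

For a perfect fluid with $w=p/\rho$ and sound speed $c_{\rm s}$, the
system is conveniently written in the covariant variables of~\cite{gmg}.
These are $\Delta=-k^2\delta\rho_c/\rho$, the expansion perturbation $Z$,
the dark radiation perturbation $U=-k^2(\delta\cu-4H\cu V)/\rho$, where
$V=\delta q/(\rho+p)$, and the curvature perturbation
$C=-4k^4(\R+HV)$. On all scales they obey~\cite{m1,gmg}
\begin{align}
\dot\Delta&=3wH\Delta-(1+w)Z\,,\label{c1}\\
\dot Z&=-2HZ+\frac{c_{\rm s}^2\K}{(1+w)a^2}\Delta
-\frac{\kappa^2\rho}{2}\Big[1+(4+3w)\frac\rho\lambda\Big]\Delta
-\kappa^2\rho U\,,\label{c2}\\
C&=-4a^2HZ+2\kappa^2a^2\rho\Big[\Big(1+\frac\rho\lambda\Big)\Delta+U\Big]\,.
\label{c3}
\end{align}
Equation~(\ref{weyl}) gives $\kappa^2a^4\rho U=-k^4Y-3mC/k^2$. Eliminating
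$C$, and rewriting Eq.~(\ref{bc}), we find
\be\label{c4}
\kappa^2\rho U=-\frac{k^6Y}{a^4\K}
+\frac{6m}{a^2\K}\Big[2HZ-\kappa^2\rho\Big(1+\frac\rho\lambda\Big)\Delta\Big]\,,
\qquad
\partial_nY=-\frac{\kappa^2\ell a^2\rho}{3k^2}\,\Delta\,.
\ee
Thus Eqs.~(\ref{master}), (\ref{c1}), (\ref{c2}) and (\ref{c4}) describe a
single oscillator on the brane coupled to a single bulk wave. They replace
the large-scale system of~\cite{gmg}, with no gradient term neglected.

\section{Solutions}

\subsection{Large scales, at all energies}

Let $\zeta=\R+\delta\rho/3(\rho+p)$, and let $S=\zeta^*-\zeta$ be the Weyl
entropy perturbation of~\cite{lmsw}. Its covariant form, which remains
defined at $m=0$, is
\be
\cS=\kappa^2a^4\Big[\rho U-\frac{4\cu}{3(1+w)}\Delta\Big]=-12mk^2S\,.
\ee
With $\Phi=\kappa^2a^2\rho\Delta$, Eqs.~(\ref{c1}) and (\ref{c3}) become
\be
\frac{d}{dt}(a\Phi)=-\kappa^2a^3(\rho+p)Z\,,\qquad
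4a^2HZ=-C+\frac{2\cS}{a^2}-\frac{4\dot H\,\Phi}{\kappa^2(\rho+p)}\,.
\ee
Eliminating $Z$ gives an identity valid on all scales,
\be\label{quad0}
\frac{d}{dt}\Big(\frac{a\Phi}{H}\Big)
=\frac{\kappa^2a(\rho+p)}{4H^2}\Big(C-\frac{2\cS}{a^2}\Big)\,.
\ee
For a barotropic fluid with gradient terms dropped, $C$ and $\cS$ take
constant values $C_0$ and $\cS_0$~\cite{gmg,lmsw}. The general solution of
the large-scale system of~\cite{gmg} is therefore
\be\label{quad}
\Phi=\frac{\kappa^2H}{4a}\int\frac{\rho+p}{H^3}
\Big(C_0-\frac{2\cS_0}{a^2}\Big)\,da\,,
\ee
where the constant of integration gives the decaying mode.

In the radiation era, $H^2=\frac13\kappa^2\rho(1+\alpha)(1+y)$, with
$\alpha$ constant and $y=\rho/2\lambda(1+\alpha)$. Integrating from $a=0$,
\be\label{rad}
\Phi=\frac{1}{1+\alpha}\Big[C_0I_8(y)-\frac{2\cS_0}{a^2}I_6(y)\Big]\,,
\qquad
I_n(y)=\sqrt{1+y}\int_0^1\frac{u^n\,du}{(u^4+y)^{3/2}}\,.
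\ee
At high energies $I_n\to1/(n+1)y$, and we recover the leading behaviour
$(\lambda/\rho)(\frac29C_0-\frac47\cS_0/a^2)$ found in~\cite{gmg}. At low
energies $I_8\to\frac13$ and $I_6\to1$, so that at late times
\be\label{late}
\Phi\to\frac{C_0}{3(1+\alpha)}\,,\qquad \Delta\to\frac{C_0}{9a^2H^2}\,.
\ee
The factor $1-\alpha$ of~\cite{gmg} is the start of the series for
$1/(1+\alpha)$. It comes entirely from the factor $\rho$ in the definition
of $\Phi$. At given $k/aH$, the density contrast has its general
relativity value.

In a stiff era, once dark radiation dominates, $H\propto a^{-2}$ and
$\rho\propto a^{-6}$. Then Eq.~(\ref{quad}) gives
$\Phi\to3\rho C_0/2\cu$, which decays as found in~\cite{gmg}. However,
$\Delta\to C_0/2a^2H^2$ keeps growing, and is four times the general
relativity value at the same $k/aH$.

\subsection{The anisotropic stress at low energies}

Now let $m>0$. The horizon lies at $r_h=(m\ell^2)^{1/4}$, and its
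redshifted temperature is
\be
T=\frac{r_h}{\pi\ell a}\,,\qquad
(\pi T)^4=\frac{\kappa^2\cu}{3\ell^2}\,.
\ee
We use ingoing coordinates $s=(r_h/\ell^2)(\tau+\int dr/f)$ and $z=r_h/r$.
The future horizon is at $z=1$ and the brane is at $z_b=\pi\ell T$. We
write
\be
b=1-z^4,\qquad \hk=\frac{k}{\pi aT},\qquad
\cD=\partial_s-b\,\partial_z,\qquad G=z^2\phi,\qquad
\Sigma=\frac{\cD G}{z}\,,
\ee
and denote partial derivatives by subscripts $s$ and $z$. Note that $\hk$
is constant, $\partial_*=(r_h/\ell^2)\cD$, and
$\ell^2\Box=z^2(\partial_zb\,\partial_z-2\partial_s\partial_z)$. The
constraint~(\ref{con}) becomes
\be\label{L1}
\cD Y=2zG+\tfrac13\hk^2\,(G/z-zY)\,.
\ee
Equation~(\ref{phieq}) can be written in either of the forms
\begin{align}
\partial_z\big[b\,(zG_z-2G)\big]&=2zG_{sz}-G_s
+\tfrac13\hk^2\,(zG+2z^3Y)\,,\label{L2}\\
-\Sigma_z&=G_{sz}/z-8zG+\tfrac13\hk^2\,(G/z+2zY)\,.\label{L3}
\end{align}
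On the brane, Eq.~(\ref{stress}) becomes
\be\label{L4}
2b\,\kappa^2a^2\delta\pi^*=\Sigma-z\cD Y
+\frac{2H}{(\pi T)^2}\big(\dot G-z^2\dot Y\big)+\frac{H^2}{(\pi T)^2}G\,,
\qquad
\frac{1}{\pi T}\frac{d}{dt}
=\frac{\partial_s}{\ell(\nu-H)}-\ell H\partial_z\,.
\ee
So far everything is exact.

Consider an event on the brane at which, for some $\epsilon\leq\frac12$,
\be\label{eps}
\hk\leq\epsilon\,,\qquad \frac{H}{\pi T}\leq\epsilon\,,\qquad
\epsilon\ln\frac1{z_b}\leq1\,.
\ee
Then $\ell H\leq\epsilon z_b$. Since $z_b^4\leq\ell^2H^2$ by
Eq.~(\ref{fried}), it follows that $z_b\leq\epsilon$ and
$\ell(\nu-H)=1+O(\epsilon^2)$. The value of $\epsilon$ can be very small.
If $\ell=0.1$~mm and $\cu$ is $10^{-6}$ of the critical density today,
then $1/\pi T\approx4\times10^{12}$~m. This gives
$\epsilon\approx10^{-10}$ for $a/k=1$~Mpc, with $\ln(1/z_b)\approx38$.

We assume that the perturbation is smooth and {\em slowly varying} on the
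ingoing null ray $z_b\leq z\leq1$ from this event. By this we mean that,
for some amplitude $B$,
\be\label{slow}
|\partial_s^{\,j}X|\leq\epsilon^jB\quad\mbox{for}\quad j=0,1,2
\quad\mbox{and}\quad
X\in\big\{Y_s,\ zY_z,\ G,\ G_z,\ \hk^2Y/\epsilon\big\}\,.
\ee
This is the usual hydrodynamic assumption, that the bulk changes no faster
than the rates $k/a$ and $H$ at which the brane drives it. It excludes the
rapid quasinormal ringing of the black hole, which in the AdS problem dies
out in a time of order $1/T$~\cite{hh}. We do not prove that arbitrary
initial data relax to this regime. In the following estimates, the
constants implied by $O(\cdot)$ are pure numbers, and the subscript $h$
denotes a value at $z=1$.

(i) At the horizon $b=0$, so Eq.~(\ref{L1}) gives
$2G_h=(Y_s)_h+O(\epsilon B)$. As in the membrane paradigm~\cite{il}, this
regularity condition is the origin of the viscosity.

(ii) The right side of Eq.~(\ref{L2}) is $O(\epsilon B)$. Integrating from
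the horizon and using $b\geq1-z$, we get
$z^3\partial_z(G/z^2)=zG_z-2G=O(\epsilon B)$. A second integration gives
\be\label{Gsol}
G=z^2G_h+O(\epsilon B)\,.
\ee

(iii) We differentiate Eq.~(\ref{L3}) in $s$ and integrate from the
horizon, where $\Sigma=G_s$. The largest terms are $O(\epsilon B)$ and
$O(\epsilon^2B\ln z_b)$, so $\Sigma_s=O(\epsilon B)$. The identity
$bG_{sz}=G_{ss}-z\Sigma_s$ then gives
$G_{sz}=O(\epsilon^2B+\epsilon zB)$ for $z\leq\frac12$. For
$z\geq\frac12$ this bound holds by Eq.~(\ref{slow}). Hence the terms
$G_{sz}/z$, $\hk^2G/z$ and $\hk^2zY$ in Eq.~(\ref{L3}) each integrate to
$O(\epsilon B)$. With Eq.~(\ref{Gsol}) in the remaining term,
\be
\Sigma(z)=-2(1-z^4)\,G_h+O(\epsilon B)\,.
\ee

(iv) The $s$ derivative of Eq.~(\ref{L1}) gives
$Y_{sz}=O(\epsilon B+\epsilon^3B/z)$ for $z\leq\frac12$. For
$z\geq\frac12$ this again holds by Eq.~(\ref{slow}). Thus $Y_s$ changes by
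only $O(\epsilon B)$ between the horizon and the brane, and
$(Y_s)_h=\dot Y/\pi T+O(\epsilon B)$, with $\dot Y$ evaluated on the
brane.

(v) In Eq.~(\ref{L4}), we have
$z\cD Y=2z^2G+\frac13\hk^2(G-z^2Y)=O(\epsilon^2B)$. The two terms
containing $H$ are also $O(\epsilon^2B)$, and $b=1+O(\epsilon^4)$.

Together these estimates give
$2\kappa^2a^2\delta\pi^*=-\dot Y/\pi T+O(\epsilon B)$. By
Eq.~(\ref{weyl}), this is
\be\label{visc}
\delta\pi^*=-\frac{\delta q^*}{2\pi T}
+O\Big(\frac{\epsilon B}{\kappa^2a^2}\Big)\,.
\ee
The leading term is $-Y_s/2\kappa^2a^2$, so the error has relative order
$\epsilon$ when $B$ is comparable to the amplitude of $Y_s$. The bound is
uniform in $k/aH$ and in $\cu/\rho$, and it holds for any brane matter.

Writing $\delta q^*=\frac43\cu V^*$, we see that Eq.~(\ref{visc}) is the
Navier-Stokes stress of a fluid with shear viscosity $\cu/3\pi T$. This is
$1/4\pi$ times the entropy density $4\cu/3T$, the value known for a plasma
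on the fixed boundary of AdS$_5$~\cite{pss,bhmr}. Here it has been derived
on a moving, self-gravitating brane at finite radius.

\subsection{All scales at low energies}

In the regime of Eqs.~(\ref{eps}) and (\ref{slow}), the perturbation
equations now close on the brane itself. We take $\delta\pi=0$ for the
matter. The dark radiation obeys Eqs.~(\ref{en}) and (\ref{eul}), apart
from a momentum exchange with the matter~\cite{lmsw}. This exchange is of
relative order $\rho^2/\lambda\cu\leq\frac12\epsilon^4$. With primes now
denoting derivatives in conformal time $\eta$, these equations and
Eq.~(\ref{visc}) give, through first order in $\epsilon$,
\be\label{sound}
\zeta^{*\prime\prime}+\frac{k^2}{3\pi aT}\,\zeta^{*\prime}
+\frac{k^2}{3}\zeta^*=\frac{k^2}{3}(\R-\Psi)\,,\qquad
\zeta^{*\prime}=\frac{k^2V^*}{3a}\,,\qquad
\R+\Psi=\frac{2\kappa^2\cu}{3\pi T}\,V^*\,.
\ee
Dark radiation thus carries sound waves, damped by a factor
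$\exp(-k^2\eta/6\pi aT)$. For the parameters quoted above, the damping is
negligible up to the present on scales well above a kiloparsec.

Consider the radiation era at leading order in $\epsilon$, for modes with
$k^2\eta\ll aT$. Then $\Psi=-\R$, and both $\zeta$ and $\zeta^*$ obey
Eq.~(\ref{sound}) without the damping term. Their difference is a free
oscillation. If there is no initial relative velocity, $S=S_0\cos x$,
where $x=k\eta/\sqrt3$. The weighted mean
$\bar\zeta=\zeta+\alpha S/(1+\alpha)$ describes a single radiation fluid
in general relativity, whose regular solution is
\be
\bar\zeta=\bar\zeta_0\Big(\frac{2\sin x}{x}-\cos x\Big)\,,\qquad
\R=2\bar\zeta_0\,\frac{\sin x-x\cos x}{x^3}\,.
\ee
The comoving density contrast of the ordinary radiation is
$4(\zeta-\R-HV)$, with $HV=x^{-1}d\zeta/dx$. Substituting
$\zeta=\bar\zeta-\alpha S/(1+\alpha)$, with initial value $\zeta_0$, we
obtain
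\be\label{all}
\frac{\delta\rho_c}{\rho}=4\zeta_0\Big(\frac{\sin x}{x}-\cos x\Big)
-\frac{8\alpha}{1+\alpha}\,S_0\cos x\,.
\ee
This holds for any $\alpha>0$, on both sides of the Hubble radius. For
$x\ll1$ it agrees with the low-energy limit of Eq.~(\ref{rad}). For
adiabatic initial conditions, $S_0=0$, neither the amplitude nor the phase
of the acoustic oscillations depends on $\alpha$. Free-streaming radiation
changes both~\cite{bs}, so brane-world dark radiation is distinguishable
in principle from extra neutrinos.

Finally, we turn to the Sachs-Wolfe effect. For adiabatic matter in the
dust era, Eq.~(6.6) of~\cite{lmsw} gives the direct contribution to the
photon temperature anisotropy. In our notation it reads
\be
\frac{\delta T_\gamma}{T_\gamma}=-\frac\zeta5-\frac{8\cu}{3\rho}S
-\kappa^2\delta\pi^*
+\frac{2\kappa^2}{a^{5/2}}\int\delta\pi^*a^{3/2}\,da\,,
\ee
where the last two terms were left undetermined. To leading order in
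$\cu/\rho$ we have $\R=-\Psi=\frac35\zeta$. On large scales,
Eq.~(\ref{sound}) then gives $(V^*/a)'=\frac15\zeta-S$, so that
$V^*=2(\frac15\zeta-S)/H$. By Eq.~(\ref{visc}),
$\delta\pi^*\propto a^{-3/2}$, and the two terms sum to
$\kappa^2\delta\pi^*$, up to a decaying mode. Therefore
\be\label{sw}
\frac{\delta T_\gamma}{T_\gamma}=-\frac\zeta5-\frac{8\cu}{3\rho}S
-\frac{4\cu}{\rho}\,\frac{H}{\pi T}\Big(\frac\zeta5-S\Big)\,.
\ee
The contribution of the anisotropic stress is negligible. In particular it
does not cancel the entropy term, as it does in Koyama's two-brane model
with $\cu=0$~\cite{koy}.

\section{Conclusion}

We have reduced the scalar perturbations of a Randall-Sundrum~2 brane with
dark radiation to the matter equations and one wave equation with a
Neumann condition. This extends the large-scale system of~\cite{gmg} to
all scales, and the five-dimensional system of~\cite{mu,kis,chks} to a
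bulk containing a black hole. The reduction involves no approximation
beyond linearization.

On large scales, the suppression of $\Phi$ found in~\cite{gmg} is given by
a single integral, and it does not imply a suppression of the density
contrast. At low energies, provided the bulk perturbation varies slowly,
the Weyl anisotropic stress is a small viscous stress. Dark radiation then
behaves as an almost perfect fluid on cosmological scales, and its effects
on the acoustic oscillations and the Sachs-Wolfe anisotropy are given by
Eqs.~(\ref{all}) and (\ref{sw}).

We have not proved that all initial data relax to the slowly varying
regime. Nor have we solved for modes that enter the Hubble radius while
$H\gtrsim T$. Both questions can now be posed for the closed system
derived here.

\begin{thebibliography}{99}

\bibitem{rs} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690
(1999).

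\bibitem{bdel} P. Bin\'etruy, C. Deffayet, U. Ellwanger and D. Langlois,
Phys. Lett. {\bf B477}, 285 (2000).

\bibitem{sms} T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D {\bf 62},
024012 (2000).

\bibitem{m1} R. Maartens, Phys. Rev. D {\bf 62}, 084023 (2000).

\bibitem{lmsw} D. Langlois, R. Maartens, M. Sasaki and D. Wands, Phys.
Rev. D {\bf 63}, 084009 (2001), hep-th/0012044.

\bibitem{gmg} B. Gumjudpai, R. Maartens and C. Gordon, gr-qc/0304067.

\bibitem{mu} S. Mukohyama, Phys. Rev. D {\bf 62}, 084015 (2000).

\bibitem{kis} H. Kodama, A. Ishibashi and O. Seto, Phys. Rev. D {\bf 62},
064022 (2000).

\bibitem{kod} H. Kodama, hep-th/0012132.

\bibitem{def} C. Deffayet, hep-th/0205084.

\bibitem{chks} A. Cardoso, T. Hiramatsu, K. Koyama and S.S. Seahra,
arXiv:0705.1685.

\bibitem{at} I. Aldecoa-Tamayo, arXiv:2610.26482.

\bibitem{koy} K. Koyama, astro-ph/0303108.

\bibitem{yk} H. Yoshiguchi and K. Koyama, hep-th/0403097.

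\bibitem{ki} H. Kodama and A. Ishibashi, Prog. Theor. Phys. {\bf 110}, 701
(2003).

\bibitem{cs} C. Clarkson and S.S. Seahra, gr-qc/0505145.

\bibitem{gub} S.S. Gubser, Phys. Rev. D {\bf 63}, 084017 (2001).

\bibitem{fmq} S. Fichet, E. Meg\'ias and M. Quir\'os, arXiv:2212.13268.

\bibitem{bhmr} S. Bhattacharyya, V.E. Hubeny, S. Minwalla and M.
Rangamani, JHEP {\bf 02}, 045 (2008).

\bibitem{he} T. He, R. Loganayagam, M. Rangamani, A. Sivakumar and J.
Virrueta, arXiv:2202.04079.

\bibitem{hh} G.T. Horowitz and V.E. Hubeny, Phys. Rev. D {\bf 62}, 024027
(2000); P.K. Kovtun and A.O. Starinets, Phys. Rev. D {\bf 72}, 086009
(2005).

\bibitem{il} N. Iqbal and H. Liu, Phys. Rev. D {\bf 79}, 025023 (2009).

\bibitem{pss} G. Policastro, D.T. Son and A.O. Starinets, Phys. Rev. Lett.
{\bf 87}, 081601 (2001).

\bibitem{bs} S. Bashinsky and U. Seljak, Phys. Rev. D {\bf 69}, 083002
(2004).

\end{thebibliography}
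\end{document}
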